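\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{Rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\mathbf z}

\title[Factorization between minimal morphic subshifts]{A Short Proof that Factorization and Isomorphism between Minimal Morphic Subshifts are Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durand and Leroy showed that one can decide whether a minimal morphic subshift is a factor of another one, and whether the two are isomorphic. We give a short, self-contained proof. We first use return words to record a factor map as a morphism of free monoids. Then we reduce every such morphism to one of bounded size that intertwines powers of two substitutions, up to conjugacy. An equation between length vectors selects those that come from factor maps. As a consequence, we obtain an algorithm that lists all factor maps up to powers of the shift. The proof uses neither Moss\'e's recognizability theorem, nor a Cobham-type theorem, nor cocycles.
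\end{abstract}

\maketitle

\section{Introduction}

A basic question about a family of dynamical systems is how to tell its members apart. When the systems are given by finite data, one would like an algorithm to do it. For subshifts of finite type this question goes back to Williams~\cite{Wil}. Substitution subshifts, and more generally the subshifts generated by morphic sequences, are also given by finite data. For the minimal ones the question was settled by F.~Durand and J.~Leroy~\cite{DL}. In this paper we give a short proof of their theorem. Definitions are in Section~\ref{sec:basic}.

\begin{theo}[{\cite[Theorem 1.1]{DL}}]\label{theo:factor}
There is an algorithm that takes two uniformly recurrent morphic sequences, generating subshifts $X$ and $Y$, and decides whether $Y$ is a factor of $X$.
\end{theo}

\begin{cor}[{\cite[Corollary 1.2]{DL}}]\label{cor:iso}
From the same input, one can decide whether $X$ and $Y$ are isomorphic.
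\end{cor}

The first results in this direction concern substitutions of constant length. B.~Host and F.~Parreau~\cite{HP} described the factor maps for a class of them. I.~Fagnot~\cite{Fag} showed that the languages of automatic sequences can be compared effectively, and E.~Coven, M.~Dekking and M.~Keane~\cite{CDK} treated the isomorphism problem. V.~Salo and I.~T\"orm\"a~\cite{ST} bounded the radius of factor maps in the constant length and Pisot cases by renormalizing them. Durand and Leroy derive the general case from the next two statements.

\begin{theo}[{\cite[Theorem 1.3]{DL}}]\label{theo:radius}
From the same input, one can compute an integer $R$ such that each factor map $X\to Y$ has radius less than $R$, once composed with a suitable power of the shift.
\end{theo}

\begin{theo}[{\cite[Theorem 1.4]{DL}}]\label{theo:test}
From the same input and a sliding block code, one can decide whether the code maps $X$ onto $Y$.
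\end{theo}

They prove the first with the dill maps of~\cite{ST}, a computable bound in Moss\'e's recognizability theorem, a Cobham-type theorem for subshifts and an effective form of the Gottschalk--Hedlund theorem. They prove the second by a separate method, based on return substitutions for sets of words. We know of no other proof in this generality. Here all four statements follow in a few lines from the next one, whose proof needs none of these tools.

\begin{theo}\label{theo:list}
From the same input, one can compute a finite, possibly empty, list of sliding block codes such that the factor maps $X\to Y$ are exactly the maps $S^k\circ g$ with $k\in\mathbb Z$ and $g$ in the list.
\end{theo}

Let us describe the argument for aperiodic subshifts. Return words provide generators $\alpha(\ba)$ of $X$ and $\beta(\bb)$ of $Y$, where $\ba$ and $\bb$ are fixed by substitutions $\sigma$ and $\tau$, and where the decompositions into words $\alpha\sigma^n(a)$ and $\beta\tau^m(b)$ can be read locally. A factor map is then just a morphism $F$ subject to two conditions. One is on languages: $F(\ba)$ generates $Y$. The other is on lengths: for some $n$, one has $|F(a)|=|\alpha\sigma^n(a)|$ for all letters $a$.

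We treat these conditions one after the other. Cutting $F(\ba)$ at larger and larger scales produces morphisms $\lambda$ whose size is bounded independently of $F$. One of them appears twice, and this gives a word $t$ and exponents $p,q$ such that
\begin{equation}\label{eq:intro}
\lambda\sigma^p(a)\,t=t\,\tau^q\lambda(a)\quad\text{for all letters }a .
\end{equation}
This identity can be checked, it implies the condition on languages, and it carries $\lambda$ from the scale where it was found down to a bounded scale. What remains of the condition on lengths is an equation $\ell M^i=\ell'M^n$ in the powers of a single matrix.

Several ingredients come from earlier work. Counting bounded morphisms between sets of return words is the method of Durand~\cite{D98,D00} (see also~\cite{HZ}), and Lemma~\ref{lem:cut} is a form of it. The normal form of Section~\ref{sec:normal} is known in substance~\cite{D98,DHS,D13}, and is proved here only to keep the paper self-contained. Applying the pigeonhole principle to a renormalization is the idea of~\cite{ST} and of~\cite[Section 5]{DL}, where the stabilization of kernels in Lemma~\ref{lem:linear} also appears. Relations close to~\eqref{eq:intro} occur in~\cite[Section 7]{DL} for letter-to-letter codes, in~\cite{CL} for constant-shape substitutions, and in the rigidity theorem of M.~Barge and R.~Swanson~\cite{BS} for homeomorphisms of tiling spaces. What is new here is to separate languages from lengths, so that the single finite identity~\eqref{eq:intro} yields both the bound on the radius and the test for block codes. The only result of symbolic dynamics that we use without proof is the Curtis--Hedlund--Lyndon theorem.

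\subsection*{Organization of the paper}
Section~\ref{sec:basic} fixes the notation. In Section~\ref{sec:normal} we prove the lemma on return words that drives the paper, and use it to put the input in normal form. Section~\ref{sec:aperiodic} contains the main argument, which proves Theorem~\ref{theo:list} for aperiodic subshifts. Periodic subshifts are dealt with in Section~\ref{sec:periodic}. The other statements are deduced in Section~\ref{sec:decid}.

\section{Basic material}\label{sec:basic}

\subsection{Words and sequences}
Alphabets are finite, and a \emph{sequence} is indexed by $\mathbb N=\{0,1,\dots\}$ unless we say that it is two-sided. A word $z_{[i,j]}=z_i\cdots z_j$ is a \emph{subword} of the word or sequence $z$, and $i$ is an \emph{occurrence} of it. The \emph{language} $\cL(z)$ is the set of subwords of $z$.

A sequence is \emph{uniformly recurrent} if each of its subwords occurs in all its long enough subwords. Thus two uniformly recurrent sequences with arbitrarily long common subwords have the same language. A sequence has \emph{period} $q$ if each of its subwords of length $q+1$ begins and ends with the same letter. If $q$ is the least period, the occurrences of a word of length at least $q$ are all congruent modulo $q$. A uniformly recurrent sequence with no period is \emph{aperiodic}.

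\subsection{Subshifts, factor maps and block codes}
The shift map is always written $S$. A uniformly recurrent sequence $x$ \emph{generates} the minimal subshift $X$ of all two-sided sequences whose subwords lie in $\cL(x)$. We call $X$ periodic or aperiodic when $x$ is. A \emph{factor map} is a continuous surjection commuting with $S$, and an \emph{isomorphism} is a bijective one.

A map $\hat f:C^{r+1}\to D$ defines a map $f$ on sequences, one-sided or two-sided, by $f(z)_i=\hat f(z_{[i,i+r]})$. We call $f$ a \emph{block code}; its radius is at most $r$. A general sliding block code is the composition of a block code with a power of $S$. The Curtis--Hedlund--Lyndon theorem~\cite{Hed} says that every factor map between subshifts is of this form. If $x$ generates $X$ and $y$ generates $Y$, minimality gives two facts about block codes $f$ and $g$.
\begin{itemize}
\item[(B1)] The code $f$ maps $X$ onto $Y$ if and only if $\cL(f(x))\subset\cL(y)$, and then $f(x)$ generates $Y$.
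\item[(B2)] If $S^kf(x)=S^lg(x)$ for some $k,l\geq0$, then $S^k\circ f=S^l\circ g$ on $X$.
\end{itemize}

\subsection{Morphisms and their conjugates}
\emph{Morphisms} are homomorphisms of free monoids, and we compose them by juxtaposition. For $F:A^*\to C^*$, let $\ell_F$ be the row vector $(|F(a)|)_{a\in A}$ and let $|F|$ be its largest entry. If no entry is zero, $F$ is \emph{non-erasing}, and it acts on sequences. The \emph{incidence matrix} $M_F$ has as its $(c,a)$ entry the number of occurrences of $c$ in $F(a)$, so that $\ell_{F\sigma}=\ell_FM_\sigma$.

For non-erasing $F,G:A^*\to C^*$, we write $F\rhd G$ if there is a word $s$ such that
\[
F(a)\,s=s\,G(a)\quad\text{for all }a\in A .
\]
This is the classical right conjugacy of morphisms~\cite[Chapter 2]{Lot}. The identity extends from letters to words. It implies that $\ell_F=\ell_G$, and that $F(z)=s\,G(z)$ for every sequence $z$. The relation $\rhd$ is transitive, and it is preserved by composition with a non-erasing morphism on either side.

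It is also decidable. Indeed, if $s$ is non-empty, all the words $F(a)$ begin with its first letter. Moving that letter to the end of each of them gives a morphism $F'$ with $F'\rhd G$, for a shorter word $s$. So the morphisms $G$ with $F\rhd G$ are those obtained from $F$ by repeating this move. Since lengths do not change, the process stops or cycles.

\subsection{Data of computation}
As in~\cite{DL}, a \emph{morphic sequence} is given by an endomorphism $\rho$, a morphism $\phi$ and a letter $c$, where $\rho(c)$ begins with $c$ and $|\phi\rho^n(c)|\to\infty$. The sequence is the limit of the words $\phi\rho^n(c)$. Both morphisms may be erasing. When $|\rho^n(c)|\to\infty$, the limit of the words $\rho^n(c)$ is written $\rho^\omega(c)$.

\subsection{Return words and return morphisms}
Let $v$ be a non-empty word. Following~\cite{GL}, we call $\Theta$ a \emph{return morphism for $v$} if it is one-to-one on letters and, for each letter $a$, the word $v$ occurs exactly twice in $\Theta(a)v$, as a prefix and as a suffix.

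A \emph{return word} to $v$ in a sequence $z$ is a word $z_{[i,j-1]}$, where $i<j$ are consecutive occurrences of $v$. When there are finitely many of them, numbering them $\Theta(1),\dots,\Theta(d)$ defines a return morphism for $v$. We say that $\Theta$ \emph{enumerates} the return words. Cutting at the occurrences of $v$ shows the following.
\begin{itemize}
\item[(R)] If $rv\in\cL(z)$ begins with $v$, then $r=\Theta(t)$ for some word $t$.
\end{itemize}

\begin{lem}\label{lem:return}
Let $\Theta:A^*\to C^*$ be a return morphism for $v$.
\begin{enumerate}
\item For a word $t$, the occurrences of $v$ in $\Theta(t)v$ are the integers $|\Theta(t')|$ with $t'$ a prefix of $t$. The same holds in $\Theta(t)$ for a sequence $t$. In particular, $\Theta$ is one-to-one on words and on sequences.
\item Let $w\in A^*$ be non-empty. A morphism $\sigma$ with values in $A^*$ is a return morphism for $w$ if and only if $\Theta\sigma$ is a return morphism for $\Theta(w)v$.
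\end{enumerate}
\end{lem}

\begin{proof}
By induction on $|t|$, the word $\Theta(t)v$ begins with $v$. Hence each piece $\Theta(a)$ in $\Theta(t)v$ is followed by $v$. An occurrence of $v$ starting in this piece lies inside $\Theta(a)v$, so it starts where the piece does. This proves (1). It follows that the occurrences of $\Theta(w)v$ in $\Theta(t)v$ correspond exactly to those of $w$ in $t$. Taking $t=\sigma(a)w$ gives (2).
\end{proof}

\section{From uniformly recurrent morphic sequences to return presentations}\label{sec:normal}

In this section we put the input in the following form.

\begin{defi}
Let $A=\{1,\dots,d\}$. An endomorphism $\sigma$ of $A^*$ is a \emph{saturated substitution} if every $\sigma(a)$ begins with $1$, has length at least $2$, and contains all the letters of $A$ and all the subwords of length $2$ of the fixed point $\ba=\sigma^\omega(1)$.

A \emph{return presentation} of a subshift $X$ is a pair of return morphisms $(\alpha,\sigma)$, where $\sigma$ is a saturated substitution on $d\geq2$ letters and $\alpha(\ba)$ generates $X$.
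\end{defi}

\begin{theo}\label{theo:normal}
Given a uniformly recurrent morphic sequence generating $X$, one can compute either a word $w$ such that $www\cdots$ generates $X$, or a return presentation of $X$.
\end{theo}

Suppose that $\alpha$ is a return morphism for $u$ and $\sigma$ for $w$. By Lemma~\ref{lem:return}, $\alpha_n=\alpha\sigma^n$ is a return morphism for the word $u_n$ defined by $u_0=u$ and $u_{n+1}=\alpha_n(w)u_n$. Put $x=\alpha(\ba)=\alpha_n(\ba)$. The same lemma shows that
\begin{equation}\label{eq:levels}
\begin{gathered}
\text{the $u_n$ are prefixes of $x$ of increasing lengths,}\\
\text{and $\alpha_n$ enumerates the return words to $u_n$ in $x$.}
\end{gathered}
\end{equation}
In a periodic sequence, a long subword has only one return word. So a subshift with a return presentation is aperiodic.

\subsection{Saturated substitutions and return words}

\begin{lem}\label{lem:power}
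Let $\sigma$ be an endomorphism of $\{1,\dots,d\}^*$ such that every $\sigma(a)$ begins with $1$, $\sigma(1)\neq1$, and all letters occur in $\sigma^\omega(1)$. Then one can compute a saturated power of $\sigma$.
\end{lem}

\begin{proof}
Every $\sigma^{k+1}(a)$ begins with $\sigma^k(1)$, so all large powers are saturated. The condition can be tested, as the subwords of length $2$ of $\sigma^\omega(1)$ are those of the words $\sigma(a)1$.
\end{proof}

Let $\sigma$ be saturated, with fixed point $\ba$, and let $F$ be a non-erasing morphism. For each $i\geq0$, the sequence $F(\ba)=F\sigma^i(\ba)$ is cut into words $F\sigma^i(a)$, which we call \emph{$i$-blocks}. The definition of saturation gives two properties.
\begin{itemize}
\item[(P1)] An $i$-block has length at least $2^i$. Every $(i+1)$-block begins with $F\sigma^i(1)$ and contains all the $i$-blocks.
\item[(P2)] A subword of $F(\ba)$ that lies within two consecutive $i$-blocks occurs in every $(i+1)$-block.
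\end{itemize}
In particular $F(\ba)$ is uniformly recurrent. Its subwords of length at most $2^i$ are those of $F\sigma^{i+1}(1)$, so its language is decidable.

The next lemma will be used twice. The point is that its bound depends on neither $F$ nor $v$.

\begin{lem}\label{lem:cut}
Let $v$ be a subword of $z=F(\ba)$ containing a $2$-block, and let $j$ be the largest integer such that $v$ contains a $j$-block. Let $s$ be the shortest word such that $sv$ is a prefix of $z$, and let $\Theta$ enumerate the return words to $v$ in $z$. Then there is a non-erasing morphism $\lambda$ such that
\[
F\sigma^{j+3}(a)\,s=s\,\Theta\lambda(a)\quad\text{for all }a\in A .
\]
If $z$ is aperiodic, then $|\lambda|\leq|\sigma|^5$.
\end{lem}

\begin{proof}
Since $v$ contains no $(j+1)$-block, it lies within two consecutive ones. By (P2) it occurs in $F\sigma^{j+2}(1)$, which is a prefix of $z$. So $sv$ is a prefix of $F\sigma^{j+2}(1)$, hence of every $(j+3)$-block. Write $F\sigma^{j+3}(a)=sr_a$. The word $r_asv$ belongs to $\cL(z)$ and begins with $v$. By (R), $r_as=\Theta(\lambda(a))$ for some non-empty word $\lambda(a)$. This gives the identity.

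Put $L=|F\sigma^{j-2}|$. By (P1), all $(j-1)$-blocks have length at least $L$, so a subword of $z$ of length at most $L+1$ lies within two consecutive ones. By (P2) it occurs in every $j$-block, and therefore in $v$. Now let $r$ be a return word to $v$. As $v$ is a prefix of $rv$, each subword of $v$ of length $|r|+1$ begins and ends with the same letter. If $|r|\leq L$, then $z$ has period $|r|$. So, when $z$ is aperiodic, all return words are longer than $L$, and
\[
L\,|\lambda(a)|\leq|\Theta\lambda(a)|=|F\sigma^{j-2}(\sigma^5(a))|\leq L\,|\sigma|^5 . \qedhere
\]
\end{proof}

\subsection{Erasing letters and bounded letters}
The following reduction is classical; compare~\cite{Pan,D13,MR}. It is needed only because the input morphisms are arbitrary.

\begin{prop}\label{prop:reduce}
Given a uniformly recurrent morphic sequence $x$, one can compute a saturated substitution $\rho$ and a non-erasing morphism $\phi$ such that $\phi(\rho^\omega(1))$ has the same language as $x$.
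\end{prop}

\begin{proof}
Start from the data $(\rho,\phi,c)$ of $x$, and discard the letters that occur in no $\rho^n(c)$. Then the words $\phi\rho^n(e)$, for $n\geq0$ and $e$ a letter, belong to $\cL(x)$ and have unbounded lengths. We modify $\rho$ and $\phi$ while keeping this property, which gives the result by uniform recurrence. It is kept when $\rho$ is replaced by a power, since $|\phi\rho^{n+1}|\leq|\phi\rho^n|\,|\rho|$. We use several times that an element of a finite semigroup has an idempotent power.

Taking a power, assume that $\rho(e)$ and $\rho^2(e)$ contain the same letters, for each $e$. Let $E_0$ be the set of letters erased by $\phi\rho$. It is also the set of letters erased by $\phi\rho^2$, so $e\in E_0$ if and only if $\rho(e)\in E_0^*$. Let $\pi$ be the morphism that deletes the letters of $E_0$. Then $\phi\rho\,(\pi\rho)^n=\phi\rho^{n+1}$. We remove $E_0$ from the alphabet and replace $(\rho,\phi)$ by $(\pi\rho,\phi\rho)$. Both morphisms are now non-erasing, and $\rho(e)$ and $\rho^2(e)$ still contain the same letters.

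Call a letter $e$ \emph{growing} if $|\rho^2(e)|>|\rho(e)|$, and \emph{bounded} otherwise. For $n\geq1$, the lengths $|\rho^n(e)|$ increase strictly in the first case and are constant in the second. Choose a growing letter whose image has the fewest distinct letters, and keep only the letters of this image. This alphabet is stable under $\rho$ and contains a growing letter. By minimality, the image of each growing letter now contains all letters. Taking a further power, assume that $\rho^2=\rho$ on bounded letters, and that the two maps sending a growing letter $e$ to the first and to the last growing letter of $\rho(e)$ are idempotent.

Suppose first that, for some growing letter $e$, the word $\rho(e)$ begins with $se$ or ends with $es$, where $s$ is a non-empty word of bounded letters. Then $\rho^{n+1}(e)$ contains $\rho(s)^n$. We output the substitution $1\mapsto11$ and the morphism $1\mapsto\phi\rho(s)$.

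Suppose now that there is no such letter. Let $e$ be growing and let $b$ be the first growing letter of $\rho(e)$, say $\rho(e)=sb\cdots$. By idempotence and our assumption, $\rho(b)$ begins with $b$. So, for $k\geq1$, the longest prefix of $\rho^k(e)$ made of bounded letters is $\rho^{k-1}(s)$, of length at most $|\rho|^2$. The same holds for suffixes.

Fix such a letter $b$ and put $\bz=\rho^\omega(b)$. Consider two consecutive growing letters of $\rho^n(b)$, and trace them back to their last common ancestor. Its image contains a word $ete'$, with $e,e'$ growing and $t$ made of bounded letters, such that for some $k\geq0$ our two letters are the last growing letter of $\rho^k(e)$ and the first one of $\rho^k(e')$. At most $3|\rho|^2$ letters separate them. Thus growing letters occur with bounded gaps in $\bz$, and so does $b$, because $\bz=\rho(\bz)$.

Let $\Theta$ enumerate the return words to $b$ in $\bz$, with $\Theta(1)b$ a prefix of $\bz$. By (R), $\rho\Theta=\Theta\rho'$ for some endomorphism $\rho'$. One computes $\Theta$ and $\rho'$ by starting from $\Theta(1)$ and cutting the images under $\rho$ of the return words already found, until no new one appears. Taking a power, assume that $\rho(b)$ begins with $\Theta(1)b$. Then every $\rho'(a)$ begins with $1$ and has length at least $2$, and $\Theta$ sends the fixed point of $\rho'$ to $\bz$. By Lemma~\ref{lem:power}, $\rho'$ has a saturated power. We output this power and $\phi\Theta$.
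\end{proof}

\subsection{Proof of Theorem~\ref{theo:normal}}
By Proposition~\ref{prop:reduce}, $X$ is generated by $x=\phi(\bz)$, where $\bz$ is the fixed point of a saturated substitution $\rho$ and $\phi$ is non-erasing. Put $p_0=\phi\rho^2(1)$, and let $p_{n+1}$ be the shortest prefix of $x$ that is longer than $p_n$ and ends with $p_n$. Apply Lemma~\ref{lem:cut} to $\rho$, $\phi$ and $v=p_n$, for which $s$ is empty. We get
\[
\phi\rho^{j_n+3}=\Theta_n\lambda_n ,\qquad\text{hence}\qquad x=\Theta_n(\lambda_n(\bz)).
\]
Here $\Theta_n$ enumerates the $d_n$ return words to $p_n$, with $\Theta_n(1)p_n$ a prefix of $x$. Each of the letters $1,\dots,d_n$ occurs in some $\lambda_n(e)$. Both morphisms are computed by cutting the words $\phi\rho^{j_n+3}(e)p_n$ at the occurrences of $p_n$.

We compute them for $n=0,1,\dots$, until $d_n=1$ or $\lambda_n=\lambda_m$ for some $m<n$. This process stops. Indeed, if $x$ is periodic then $d_n=1$ for large $n$. Otherwise $|\lambda_n|\leq|\rho|^5$, which also bounds $d_n$ and leaves finitely many possibilities for $\lambda_n$.

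If $d_n=1$, we output $w=\Theta_n(1)$. Otherwise put $\alpha=\Theta_m$ and $\ba=\lambda_m(\bz)=\lambda_n(\bz)$. The sequence $\ba$ begins with $1$ and contains all $d_m=d_n\geq2$ letters. Since $p_n$ begins and ends with $p_m$, property (R) gives a non-empty word $w$ and an endomorphism $\sigma$ such that
\[
p_n=\alpha(w)p_m\qquad\text{and}\qquad\Theta_n=\alpha\sigma .
\]
By Lemma~\ref{lem:return}, $\sigma$ is a return morphism for $w$, and $\alpha\sigma(\ba)=x=\alpha(\ba)$ implies $\sigma(\ba)=\ba$. All the words $\sigma(a)$ begin with the first letter of $w$, which must therefore be $1$. Moreover $\sigma(1)\neq1$, since otherwise the initial run of $1$'s would be longer in $\sigma(\ba)$ than in $\ba$. By Lemma~\ref{lem:power} we can replace $\sigma$ by a saturated power. By Lemma~\ref{lem:return} this power is still a return morphism. \qed

\begin{exem}
For the Fibonacci subshift, one can take $\alpha:1\mapsto ab,\ 2\mapsto a$ and the fourth power of $1\mapsto12,\ 2\mapsto1$, a return morphism for the word $1$. For the Chacon subshift, defined by $a\mapsto aaba,\ b\mapsto b$, one can take $\alpha:1\mapsto a,\ 2\mapsto ab$ and the square of $1\mapsto121,\ 2\mapsto122$, a return morphism for the word $12$.
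\end{exem}

\section{Computing the factor maps between aperiodic subshifts}\label{sec:aperiodic}

Let $X\subset C^{\mathbb Z}$ and $Y\subset D^{\mathbb Z}$ have return presentations $(\alpha,\sigma)$ and $(\beta,\tau)$. Let $A$ and $B$ be the alphabets of $\sigma$ and $\tau$, and let $\ba$ and $\bb$ be their fixed points. Put $x=\alpha(\ba)$ and $y=\beta(\bb)$. As in~\eqref{eq:levels}, $\alpha_n=\alpha\sigma^n$ enumerates the return words to a prefix $u_n$ of $x$, and $\beta_m=\beta\tau^m$ enumerates the return words to a prefix $v_m$ of $y$.

\subsection{Block codes as morphisms}
We say that a morphism $F:A^*\to D^*$ \emph{has level $n$} if $\ell_F=\ell_{\alpha_n}$. Then $F$ is non-erasing and $F\sigma^j$ has level $n+j$. The next lemma does not involve the presentation of $Y$.

\begin{lem}\label{lem:code}
\leavevmode
\begin{enumerate}
\item For every block code $f$, there is a morphism $F$ having a level and such that $f(x)=F(\ba)$.
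\item Given a morphism $F$ of level $n$, one can compute a block code $g$ such that $g(x)=S^kF(\ba)$, where $k=|\alpha_n|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be defined by $\hat f:C^{r+1}\to D$, and choose $n$ with $|u_n|\geq r$. Let $F(a)$ be the word obtained by applying $\hat f$ to the first $|\alpha_n(a)|$ windows of length $r+1$ of $\alpha_n(a)u_n$. In $x=\alpha_n(\ba)$, each piece $\alpha_n(a)$ is followed by $u_n$. Hence $f(x)=F(\ba)$.

(2) The sequences $\alpha_n(\ba)$ and $F(\ba)$ are cut into pieces at the same positions, namely at the occurrences of $u_n$ in $x$. For $i\geq k$, the window $x_{[i-k,\,i+k+|u_n|]}$ shows the last occurrence of $u_n$ starting at or before $i$, and the first one starting after $i$. So it determines the letter $a$ whose piece covers $i$, and the position of $i$ in that piece. Let $g$ output the letter of $F(a)$ at this position, which is $F(\ba)_i$. On windows where this rule does not apply, $g$ outputs any letter.
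\end{proof}

\subsection{The condition on languages}
Let $\Lambda$ be the set of non-erasing morphisms $\lambda:A^*\to B^*$ with $|\lambda|\leq|\sigma|^5$, and let $N$ be its cardinality. Let $\cG$ be the set of morphisms $\beta\tau^k\lambda$, where $\lambda\in\Lambda$ and
\begin{equation}\label{eq:main}
\lambda\sigma^p\rhd\tau^q\lambda\qquad\text{for some integers $p\geq0$ and $q$ with } 0\leq k<q\leq N .
\end{equation}
This relation forces $2^p\leq|\tau^q\lambda|$, and $\rhd$ is decidable. So $\cG$ is finite and computable. By induction on $h$, the relation also gives $\lambda\sigma^{hp}\rhd\tau^{hq}\lambda$. Hence $G=\beta\tau^k\lambda$ satisfies
\begin{equation}\label{eq:iterate}
G\sigma^{hp}\rhd\beta_{k+hq}\lambda\qquad\text{for all }h\geq0 .
\end{equation}

\begin{prop}\label{prop:finite}
\leavevmode
\begin{enumerate}
\item For each $G\in\cG$, the sequence $G(\ba)$ generates $Y$.
\item Let $F:A^*\to D^*$ be non-erasing and such that $F(\ba)$ generates $Y$. Then there are $G\in\cG$, integers $i,j\geq0$ and a morphism $H$ such that $F\sigma^j\rhd H$ and $G\sigma^i\rhd H$.
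\end{enumerate}
\end{prop}

\begin{proof}
(1) By~\eqref{eq:iterate}, $G(\ba)=G\sigma^{hp}(\ba)$ ends with $\beta_{k+hq}(\lambda(\ba))$. So it contains a word $\beta_{k+hq}(b)$ with $b\in B$, and this is a subword of $y$ of length at least $2^{hq}$. Both $G(\ba)$ and $y$ are uniformly recurrent and $h$ is arbitrary, so they have the same language.

(2) The sequence $z=F(\ba)$ has the language of $y$. So it is aperiodic, and $\beta_m$ enumerates the return words to $v_m$ in $z$. For all large $m$, Lemma~\ref{lem:cut} applies to $v_m$. It gives an integer $j_m$, a word $s_m$ and a morphism $\lambda_m\in\Lambda$ such that
\begin{equation}\label{eq:scale}
F\sigma^{j_m+3}(w)\,s_m=s_m\,\beta_m\lambda_m(w)\qquad\text{for all }w\in A^* .
\end{equation}
Among $N+1$ consecutive large values of $m$, two give the same morphism, say $\lambda_m=\lambda_{m+q}=\lambda$ with $1\leq q\leq N$.

The word $v_m$ is a prefix of $v_{m+q}$. Hence $p=j_{m+q}-j_m$ is non-negative. Moreover, $|s_m|$ is the first occurrence of $v_m$ in $z$ and $|s_{m+q}|$ is also an occurrence of $v_m$. By (R), $s_{m+q}=s_m\beta_m(t)$ for some word $t$. For $a\in A$, we compute the word $F\sigma^{j_{m+q}+3}(a)\,s_{m+q}$ in two ways, using~\eqref{eq:scale} for $m$ with $w=\sigma^p(a)$, and for $m+q$ with $w=a$. We get
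\[
s_m\,\beta_m\bigl(\lambda\sigma^p(a)\,t\bigr)=s_m\,\beta_m\bigl(t\,\tau^q\lambda(a)\bigr).
\]
Since $\beta_m$ is one-to-one, $\lambda\sigma^p\rhd\tau^q\lambda$.

Write $m=k+hq$ with $0\leq k<q$. Then $G=\beta\tau^k\lambda$ belongs to $\cG$. With $H=\beta_m\lambda$, we have $F\sigma^{j_m+3}\rhd H$ by~\eqref{eq:scale} and $G\sigma^{hp}\rhd H$ by~\eqref{eq:iterate}.
\end{proof}

\begin{Rem}
Relation~\eqref{eq:main} implies $M_\lambda M_\sigma^p=M_\tau^qM_\lambda$, so the Perron eigenvalues of $\sigma$ and $\tau$ have a common power. The Cobham-type statement that is an input in~\cite{DL} is thus a by-product here.
\end{Rem}

\subsection{The condition on lengths}

\begin{lem}\label{lem:linear}
Given a non-erasing morphism $G:A^*\to D^*$, one can decide whether some $G\sigma^i$ has a level, and if so find such an $i$ and its level.
\end{lem}

\begin{proof}
Put $M=M_\sigma$ and $d=\#A$. We have to solve $\ell_GM^i=\ell_\alpha M^n$ in integers $i,n\geq0$. Let $(i,n)$ be a solution and let $e=\min(i,n)$. The row vector $\xi=\ell_GM^{i-e}-\ell_\alpha M^{n-e}$ satisfies $\xi M^e=0$. The kernels of the powers of a $d\times d$ matrix increase, and are constant from the $d$th power on. Hence $\xi M^d=0$, that is, $(i-e+d,\,n-e+d)$ is also a solution.

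So it is enough to look for solutions with $i=d$ or $n=d$. The entries of the two sides are at least $2^i$ and $2^n$ respectively, so fixing one exponent bounds the other. This leaves finitely many pairs to test.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:list} for aperiodic subshifts}
For each $G\in\cG$, use Lemma~\ref{lem:linear} to decide whether some $G\sigma^i$ has a level. If so, Lemma~\ref{lem:code}(2) yields a block code $g_G$ such that $g_G(x)$ is a shift of $G\sigma^i(\ba)=G(\ba)$, and we put $g_G$ in the list. By Proposition~\ref{prop:finite}(1) and (B1), it is a factor map from $X$ to $Y$.

Conversely, let $f:X\to Y$ be a factor map. Composing with a power of $S$, assume that it is a block code. By Lemma~\ref{lem:code}(1), $f(x)=F(\ba)$ for some $F$ of level $n$, and this sequence generates $Y$. Take $G$, $i$, $j$ and $H$ as in Proposition~\ref{prop:finite}(2). Then $\ell_{G\sigma^i}=\ell_H=\ell_{F\sigma^j}$, so $G\sigma^i$ has level $n+j$ and $g_G$ is in the list. Both $F(\ba)$ and $G(\ba)$ end with $H(\ba)$. Hence $S^kf(x)=S^lg_G(x)$ for some $k,l\geq0$, and $f=S^{l-k}\circ g_G$ on $X$ by (B2). \qed

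\section{The case of periodic subshifts}\label{sec:periodic}

Theorem~\ref{theo:normal} tells us which of $X$ and $Y$ are periodic, and gives their least periods. It remains to prove Theorem~\ref{theo:list} when one of them is. A factor of a periodic subshift is periodic, so the list is empty if $X$ is periodic and $Y$ is not. Assume then that $Y$ is generated by $y=www\cdots$, of least period $q=|w|$. A block code from $X$ onto $Y$ sends a generator $x$ of $X$ to a shift of $y$. By (B2), it is enough to find one factor map, or to show that there is none.

Suppose that $x$ has least period $p$. If $Y$ is a factor of $X$, then $q$ divides $p$. Conversely, if $q$ divides $p$, the rule $x_{[i,i+p-1]}\mapsto y_i$ is well defined and gives a factor map.

Suppose that $X$ has a return presentation $(\alpha,\sigma)$ on $d$ letters, and take $x=\alpha(\ba)$. We claim that $Y$ is a factor of $X$ if and only if $\ell_\alpha M_\sigma^n\equiv0\pmod q$ for some $n$ (compare~\cite{D00,DG}). If this congruence holds, the morphism $F(a)=w^{|\alpha_n(a)|/q}$ has level $n$ and $F(\ba)=y$, so Lemma~\ref{lem:code}(2) gives a factor map. Conversely, a factor map gives a morphism $F$ of some level $n$ such that $F(\ba)$ is a shift of $y$. For large $j$, by (P1), all the $j$-blocks of $F(\ba)$ begin with the same word of length $q$. They therefore start at congruent positions modulo $q$, and $q$ divides their lengths $|\alpha_{n+j}(a)|$. This proves the claim.

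Finally, each term of the sequence $(\ell_\alpha M_\sigma^n\bmod q)_n$ determines the next one, so all its values are reached with $n<q^d$. The criterion is thus decidable, and Theorem~\ref{theo:list} is proved. \qed

\section{Decidability of factorization and isomorphism}\label{sec:decid}

\begin{proof}[Proof of Theorems~\ref{theo:factor} and~\ref{theo:radius}]
The subshift $Y$ is a factor of $X$ if and only if the list of Theorem~\ref{theo:list} is non-empty. For $R$, take any integer exceeding the window lengths of the codes in the list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
We claim that $X$ and $Y$ are isomorphic if and only if each is a factor of the other, which is decidable. This is the coalescence proved in~\cite{D00}, and here it is immediate. Let $f:X\to Y$ and $g:Y\to X$ be factor maps and put $h=g\circ f$. By Theorem~\ref{theo:list} applied to $X$ and itself, $h^i=S^k\circ h^j$ for some $i>j$ and some $k$. As $h^j$ is onto, $h^{i-j}=S^k$. So $h$ is one-to-one, and $f$ is an isomorphism.
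\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:test}]
We may assume that the given code $f$ is a block code. By Proposition~\ref{prop:reduce} and (P2), the languages of $X$ and $Y$ are decidable. We run two searches in parallel. The first looks for a word of the language of $X$ whose image under $f$ is not in the language of $Y$. The second looks for an integer $k$ and a code $g$ of the list such that $f=S^k\circ g$ on $X$; for given $k$ and $g$, this is checked on finitely many words. By (B1), the first search succeeds exactly when $f$ does not map $X$ onto $Y$. By Theorem~\ref{theo:list}, the second succeeds exactly when it does.
\end{proof}

\end{document}
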